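\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{df}[thm]{Definition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\CP}{\mathbb{C}P}
\newcommand{\U}{\mathcal{U}}

\title{Symplectic curves with high self-intersection:\\ a proof by counting components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

A complex surface can sometimes be recognised from a single curve that it contains. Several statements of this kind survive in symplectic topology, where an auxiliary almost complex structure makes positivity of intersections available. This paper gives a short proof of one of them.

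A \emph{symplectic surface} is a closed connected symplectic $4$-manifold. A \emph{symplectic curve} is a closed connected embedded symplectic submanifold of dimension $2$. An \emph{exceptional sphere} is a symplectic curve of genus $0$ and square $-1$. A symplectic surface is \emph{relatively minimal} with respect to a curve $S$ if every exceptional sphere meets $S$.

\subsection*{Curves that force a surface to be ruled}

Hartshorne~\cite{Ha} proved that a smooth curve of genus $g$ and square at least $4g+5$ on a projective surface is birationally a section of a ruled surface or a plane cubic. The bound goes back to Castelnuovo and Enriques; see \cite[\S7]{CR} for its history and a proof by Mori theory. On the symplectic side, Gromov~\cite{Gr} and McDuff~\cite{Mc90} classified the surfaces containing a sphere of nonnegative square. K\"utle then established the analogue of Hartshorne's theorem in every genus.

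\begin{thmx}[K\"utle~\cite{Ku}]\label{t:A}
Let $S$ be a symplectic curve of genus $g$ in a symplectic surface $(M,\omega)$ which is relatively minimal with respect to $S$. If $S^2\ge 4g+5$, then one of the following holds.
\begin{enumerate}
\item $M$ is a sphere bundle with symplectic fibres over a surface of genus $g$, and $S$ is a section.
\item $(M,\omega)$ is symplectomorphic to $(\CP^2,\lambda\omega_{FS})$ for some $\lambda>0$, and $S$ has degree $3$. In this case $g=1$ and $S^2=9=4g+5$.
\end{enumerate}
\end{thmx}

The two proofs in~\cite{Ku} first show that $M$ is ruled, and then adapt Hartshorne's estimates for curves in rational and irrational ruled surfaces. In one of them, ruledness comes from Seiberg--Witten theory. In the other, it comes from an induction on the genus, which involves smoothing degenerate curves, a special argument for tori of square $3$, and McDuff's theorem on immersed spheres~\cite{Mc92}. For $g\ge1$, the theorem can also be extracted from the work of Li and Zhang on the sign of $(K+S)^2$ \cite[\S3.2]{LZ}, which again rests on Seiberg--Witten theory.

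\subsection*{Counting components}

Our proof uses none of these arguments. Put $q(A)=2c_1(A)-A^2$, so that the hypothesis reads $q(S)\ge9$. Break $[S]$ into as many pseudoholomorphic curves $C_1,\dots,C_N$ as possible. Then
\[
q(S)=\sum_{i=1}^N\Big(q(C_i)-\sum_{j\ne i}C_i\cdot C_j\Big).
\]
We show that a class which cannot be broken has $q\le5$, and that the curves responsible for the positive terms sweep out $M$. Those of square zero are the fibres of a sphere bundle. Those of positive square meet all the other $C_j$, so they contribute at most $5-(N-1)$. Unless $S$ is a section, this leads to
\[
9\le q(S)\le N(6-N),
\]
which leaves only a cubic broken into three lines.

Several ideas are borrowed. Classes that cannot be broken are the basic tool of \cite{Gr,Mc90}, and testing a linear form on them is in the spirit of Mori~\cite{Mo}. Two devices come from \cite[\S3.3]{Ku}: forcing a curve to degenerate by pushing it through two points of an exceptional curve (for spheres, compare \cite[\S9.4]{MS}), and blowing up nodes, which preserves $q$. The new steps are the bound $q\le5$ for possibly singular curves and the count above.

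\subsection*{Plan of the paper}

Section~\ref{s:prelim} states the standard results that we use. Section~\ref{s:proof} contains the proof of Theorem~\ref{t:A}, and Section~\ref{s:comments} comments on it.

\section{Pseudoholomorphic curves in symplectic surfaces}\label{s:prelim}

This section fixes the vocabulary and recalls general facts, for which \cite{MS,We} are textbook references. Almost complex structures are smooth and tamed by the symplectic form. We use the same letter for a curve and its homology class.

\subsection{Curves and cycles}

A \emph{$J$-curve} is the image of a simple $J$-holomorphic map from a closed connected Riemann surface. Its genus $g(C)$ is that of the domain, and it is \emph{rational} if $g(C)=0$. It is \emph{nodal} if it is immersed and its only singularities, if any, are transverse double points. Every symplectic curve is a $J$-curve for some $J$. For $A\in H_2(M;\mathbb Z)$ we set
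\[
p(A)=1+\tfrac12\big(A^2-c_1(A)\big)\in\mathbb Z,\qquad q(A)=2c_1(A)-A^2,
\]
so that
\begin{equation}\label{e:q}
q(A)=c_1(A)+2-2p(A)=A^2+4-4p(A).
\end{equation}

\begin{thm}[Positivity of intersections and adjunction, \cite{Mc94}]\label{t:pos}
Distinct $J$-curves $C,D$ satisfy $C\cdot D\ge\#(C\cap D)$. If $C\cdot D=1$, they meet transversally at a single point. Moreover $g(C)\le p(C)$, with equality exactly when $C$ is embedded. A nodal curve has $p(C)-g(C)$ nodes.
\end{thm}

In particular $C^2\ge c_1(C)-2$, with equality exactly when $C$ is an embedded sphere. Also $C^2\equiv c_1(C)\pmod 2$.

\begin{df}
A \emph{$J$-cycle of length $N$} is a formal sum $C_1+\dots+C_N$ of $J$-curves, repetitions allowed, whose union is connected. A class is \emph{unbreakable} for $J$ if it contains no $J$-cycle of length at least $2$.
\end{df}

\subsection{Compactness}

We need Gromov's theorem for structures that converge only uniformly.

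\begin{thm}[{\cite{Gr}, \cite[Theorem~1]{IS}}]\label{t:cpt}
Let $J_\nu\to J$ in the $C^0$ topology, and let $C_\nu$ be $J_\nu$-curves in a fixed class $A$. Then a subsequence converges, in the Hausdorff sense, to a $J$-cycle in the class $A$. If the $C_\nu$ are rational, so are the components of the limit.
\end{thm}

No bound on the genus has to be assumed, since $g(C_\nu)\le p(A)$.

\begin{lem}\label{l:open}
The $J$-cycles in a class $A$ have bounded length. If $A$ is unbreakable for $J$, it is unbreakable for every $J'$ that is $C^0$-close to $J$.
\end{lem}

\begin{proof}
For $J'$ close to $J$, the $J'$-cycles in the class $A$ have uniformly bounded area in a fixed metric. The classes of their components therefore lie in a finite set on which $\omega$ is positive, and this bounds the length. Suppose that $J_\nu\to J$ and that $A$ contains $J_\nu$-cycles of length at least $2$. After extraction, the length and the classes of the components are constant. Apply Theorem~\ref{t:cpt} to each component. The sum of the limits is connected, being a Hausdorff limit of connected sets, so it is a $J$-cycle of length at least $2$.
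\end{proof}

\subsection{Transversality and general position}

\begin{thm}[Automatic transversality, {\cite{HLS}, \cite[\S\S5--6]{Si}}]\label{t:auto}
Let $C$ be an immersed $J$-curve with $c_1(C)>0$. Then $C$ persists under $C^\infty$-small perturbations of $J$. If $k<c_1(C)$, every $k$-tuple close enough to a given $k$-tuple of distinct points of $C$ lies on a $J$-curve of the same class and genus.
\end{thm}

\begin{thm}[{\cite[\S2.1.5]{We}}]\label{t:generic}
For $J$ in a $C^\infty$-dense set of \emph{generic} structures, the following holds for every class $A$ with $k=c_1(A)-1\ge1$. The $k$-tuples of points lying on a non-immersed rational $J$-curve in the class $A$ are contained in the image of a smooth map from a manifold of dimension $4k-2$.
\end{thm}

Indeed, rational curves in the class $A$ depend on $2k$ real parameters, a critical point removes two, and each of the $k$ points adds two.

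\begin{thm}[{\cite[Corollary~4.2.1]{Mc94}, \cite[\S3]{LU}}]\label{t:nodal}
Given a $J$-curve, there are structures $J'$ arbitrarily $C^0$-close to $J$ for which there is a nodal $J'$-curve of the same class and genus.
\end{thm}

\begin{rk}\label{r:int}
One may also take $J'$ integrable near finitely many given points of the nodal curve. Near such a point $x$, choose coordinates in $\mathbb C^2$ in which the branches are coordinate axes and $J'(x)=i$. The field $\Phi=\frac12(1-iJ')$ is the identity at $x$, satisfies $\Phi J'=i\Phi$, and preserves the tangent planes of the branches. Conjugate $J'$ by $1+\rho(\Phi-1)$, where $\rho$ is a cut-off function with small support, equal to $1$ near $x$. The new structure is $C^0$-close to $J'$, equals $i$ near $x$, and keeps the curve holomorphic.
\end{rk}

\subsection{Spheres, blow-ups and contractions}

If $J$ is integrable near a finite set, the complex blow-up at this set carries an almost complex structure for which the projection is holomorphic. This structure is tamed by a symplectic form \cite[Chapter~3]{We}.

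Call a class \emph{exceptional} if it contains an exceptional sphere. An exceptional class contains an embedded $J$-sphere for generic $J$, and it remains exceptional when $\omega$ is deformed (\cite{Mc90}, \cite[Chapter~5]{We}). We use the following familiar consequences.

\begin{thm}[\cite{Mc90,Go,We}]\label{t:exc}
Let $S$ be a symplectic curve with $S^2>0$ and $c_1(S)>0$, and let $E$ be an exceptional class.
\begin{enumerate}
\item We have $S\cdot E\ge0$. If $S\cdot E=0$, then $E$ contains an exceptional sphere disjoint from $S$.
\item If $S\cdot E=1$, a sphere in the class $E$ can be contracted to give a symplectic surface $M'$ and a symplectic curve $S'\subset M'$ of the same genus as $S$, with $S=S'-E$ in $H_2(M)=H_2(M')\oplus\mathbb ZE$.
\item In that case, the exceptional classes of $M'$ are exceptional in $M$. So is $F-E$, for every symplectic sphere $F\subset M'$ of square $0$.
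\end{enumerate}
\end{thm}

For the first two items, Theorem~\ref{t:auto} allows one to make $S$ holomorphic for a generic $J$, and Theorem~\ref{t:pos} then applies. The third holds because the ball that is blown up can be shrunk and moved.

\begin{thm}[{\cite{Gr,Mc90}, see also \cite[Proposition~2.53]{We}}]\label{t:spheres}
\leavevmode
\begin{enumerate}
\item An embedded $J$-sphere of square $0$ has a neighbourhood diffeomorphic to $S^2\times D^2$ in which every $S^2\times\{w\}$ is a $J$-curve.
\item If $(M,\omega)$ is relatively minimal with respect to a symplectic sphere $L$ of square $1$, then it is symplectomorphic to some $(\CP^2,\lambda\omega_{FS})$, with $L$ a line.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{t:A}}\label{s:proof}

We first move curves through prescribed points, and deduce the two properties of unbreakable classes announced in the introduction. We then break $S$ and count.

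\subsection{Moving a curve through prescribed points}

\begin{lem}\label{l:move}
Let $A$ be an unbreakable class with $c_1(A)\ge2$ which contains an immersed $J$-curve $C$. Assume that
\begin{enumerate}
\item[(i)] every $J$-curve in the class $A$ is embedded, or
\item[(ii)] $C$ is rational and $J$ is generic.
\end{enumerate}
Then any $c_1(A)-1$ points of $M$ lie on a $J$-curve in the class $A$.
\end{lem}

\begin{proof}
Put $k=c_1(A)-1$ and consider the connected $4k$-manifold of $k$-tuples of distinct points. Let $X$ be the subset of tuples lying on a curve in the class $A$, required to be rational in case (ii). Since $A$ is unbreakable, $X$ is closed by Theorem~\ref{t:cpt}. By Theorem~\ref{t:auto}, a tuple lying on such a curve which is immersed belongs to the interior of $X$. In particular, the interior is not empty.

In case (i), $X$ is thus open, and we are done. In case (ii), the boundary of $X$ lies in the image of a manifold of dimension $4k-2$ by Theorem~\ref{t:generic}. A generic path misses this image, so no such path joins the interior of $X$ to its open complement. Hence the complement is empty.
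\end{proof}

\subsection{Bounding unbreakable classes}

\begin{prop}\label{p:unbreak}
Let $A$ be an unbreakable class containing a $J$-curve.
\begin{enumerate}
\item[(a)] We have $q(A)\le5$.
\item[(b)] If $A^2\ge0$ and $q(A)\ge2$, every point of $M$ lies on a $J$-curve in the class $A$. If moreover $q(A)=5$, so does every pair of points.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:open}, $A$ remains unbreakable on a $C^0$-open neighbourhood $\U$ of $J$. Let $h$ be the least genus of a $J'$-curve in the class $A$, over all $J'\in\U$. By Theorem~\ref{t:nodal} and Remark~\ref{r:int}, it is attained by a nodal $J'$-curve $C$, with $J'\in\U$ integrable near the $p(A)-h$ nodes and near one smooth point $x_0$ of $C$.

Let $P$ be the set of nodes, with or without $x_0$, and let $m_x\in\{1,2\}$ be the multiplicity of $C$ at $x\in P$. Blow up $P$. The proper transform of $C$ is an embedded curve in the class $\tilde A=A-\sum m_xE_x$.

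We claim that \emph{every cycle in the class $\tilde A$ is a single embedded curve}. The components of such a cycle other than the $E_x$ project to a $J'$-cycle in the class $A$. As $A$ is unbreakable, there is exactly one of them, say $D$. The cycle is thus $D+\sum a_xE_x$ with $a_x\ge0$, and $D$ has class $A-\sum(m_x+a_x)E_x$. By the choice of $h$ and by adjunction,
\[
h\le g(D)\le p(D)=p(A)-\sum_{x\in P}\binom{m_x+a_x}{2}\le p(A)-\sum_{x\in P}\binom{m_x}{2}=h.
\]
Equality holds throughout, so all the $a_x$ vanish and $D$ is embedded. This proves the claim. Hence Lemma~\ref{l:move}(i) applies to $\tilde A$ whenever $c_1(\tilde A)\ge2$. By \eqref{e:q},
\[
c_1(\tilde A)=
\begin{cases}
q(A)+2h-2&\text{if }x_0\notin P,\\
q(A)+2h-3&\text{if }x_0\in P.
\end{cases}
\]

(a) Take $x_0\in P$. If $q(A)\ge6$, then $c_1(\tilde A)\ge3$, so some curve in the class $\tilde A$ passes through two points of $E_{x_0}$. This contradicts $\tilde A\cdot E_{x_0}=1$.

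(b) It suffices to find a curve through the given point or points for some $J'\in\U$. Indeed, $\U$ can be taken arbitrarily small, and Theorem~\ref{t:cpt} then gives a $J$-cycle through them, which is a single curve.

If $h\ge1$, take $x_0\notin P$. Then $c_1(\tilde A)\ge q(A)$, so any $q(A)-1$ points of the blow-up lie on a curve in the class $\tilde A$. Project this curve to $M$.

If $h=0$, we stay in $M$. From $2c_1(A)=q(A)+A^2$ and $c_1(A)\equiv A^2\pmod2$ we get $c_1(A)\ge2$, and $c_1(A)\ge3$ when $q(A)=5$. By Theorem~\ref{t:auto}, the immersed sphere $C$ persists when $J'$ is perturbed to a generic structure in $\U$. Now apply Lemma~\ref{l:move}(ii).
\end{proof}

\subsection{The count}

\begin{prop}\label{p:count}
Let $S$ be an embedded $J$-curve with $q(S)\ge9$. Assume that $S\cdot E\ge2$ for every embedded $J$-sphere $E$ of square $-1$. Then either $S$ is a section of a sphere bundle whose fibres are $J$-curves, or $S$ is homologous to $3L$ for an embedded $J$-sphere $L$ of square $1$.
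\end{prop}

\begin{proof}
Assume that $S$ is not such a section. By \eqref{e:q} we have $S^2>0$, so $S\cdot C\ge0$ for every $J$-curve $C$.

Choose a cycle $C_1+\dots+C_N$ of maximal length in the class of $S$. \emph{The class of each $C_i$ is unbreakable.} Otherwise, replace every copy of $C_i$ by a homologous cycle $Y$ of length at least $2$. Any other component that meets $C_i$ has positive intersection number with $Y$, so it meets $Y$. The result is therefore connected, and it is longer. In particular $N\ge2$, by Proposition~\ref{p:unbreak}(a). Set
\[
v_i=\sum_{j\ne i}C_i\cdot C_j,\qquad \ell_i=2c_1(C_i)-S\cdot C_i=q(C_i)-v_i,
\]
so that $\sum\ell_i=q(S)\ge9$.

Consider an index $i$ with $\ell_i>0$. Then $c_1(C_i)\ge1$, so $C_i^2\ge-1$ by adjunction. Equality would make $C_i$ an embedded sphere with $\ell_i=2-S\cdot C_i\le0$. Hence $C_i^2\ge0$, and no term of $v_i$ is negative. Some term is positive: either $C_i$ meets a different curve of the cycle, or $S$ is homologous to $NC_i$ and $C_i^2>0$. Thus $v_i\ge1$ and $q(C_i)\ge2$. By Proposition~\ref{p:unbreak}(b), the curves homologous to $C_i$ cover $M$. There are two cases.

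\smallskip\noindent\emph{First case: $C_i^2>0$.} For each $j$, some curve homologous to $C_i$ meets $C_j$. Whether or not it equals $C_j$, this gives $C_i\cdot C_j\ge1$. By Proposition~\ref{p:unbreak}(a),
\begin{equation}\label{e:six}
1\le\ell_i\le5-(N-1)=6-N.
\end{equation}

\noindent\emph{Second case: $C_i^2=0$.} By adjunction and parity, $c_1(C_i)=2$. The curves homologous to $C_i$ are therefore pairwise disjoint embedded spheres. They cover $M$, so they are the fibres of a sphere bundle by Theorem~\ref{t:spheres}(1). In particular $b_2(M)=2$ and $c_1^2=2\chi(M)+3\sigma(M)\le8$.

Put $d=S\cdot C_i=v_i$, so that $\ell_i=4-d$ and $1\le d\le3$. If $d=1$, then $S$ is a section, which we have excluded. The class $dc_1-2S$ is orthogonal to the fibre. Since $b_2(M)=2$, it is a multiple of the fibre, and so has square zero. Expanding this square gives
\[
d\,c_1(S)-S^2=\tfrac14d^2c_1^2\le2d^2.
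\]
For $d=2$ this reads $q(S)\le8$, which is false. Hence $d=3$ and $\ell_i=1$, and
\[
S^2=2\big(3c_1(S)-S^2\big)-3q(S)\le36-27=9.
\]
As $S^2=\sum_jS\cdot C_j$ is a sum of nonnegative terms, at most three indices fall into the second case.

\smallskip
The second case thus contributes at most $3$ to $\sum\ell_i$, so the first case occurs and $6-N\ge1$. Then $\ell_i\le6-N$ for every $i$, and
\[
9\le\sum_{i=1}^N\ell_i\le N(6-N)=9-(N-3)^2.
\]
Therefore $N=3$ and $\ell_1=\ell_2=\ell_3=3$. All three indices fall into the first case, with equality on the right of \eqref{e:six}. That is, $q(C_i)=5$ and $C_i\cdot C_j=1$ for $i\ne j$. By Proposition~\ref{p:unbreak}(b), some curve homologous to $C_1$ passes through two points of $C_j$. For $j\neq1$ it must equal $C_j$, since $C_1\cdot C_j=1$. The three curves are thus homologous, so $S$ is homologous to $3C_1$ and $C_1^2=1$. Finally, $q(C_1)=5$ gives $c_1(C_1)=3$, so $C_1$ is an embedded sphere.
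\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{t:A}]
By \eqref{e:q}, the hypothesis is $q(S)\ge9$, and it implies $c_1(S)>0$. We argue by induction on $b_2(M)$. By relative minimality and Theorem~\ref{t:exc}(1), every exceptional class $E$ satisfies $S\cdot E\ge1$.

Suppose that $S\cdot E=1$, and contract $E$ to obtain $S'\subset M'$ as in Theorem~\ref{t:exc}(2). An exceptional sphere of $M'$ disjoint from $S'$ would give an exceptional class of $M$ orthogonal to $S$. So $M'$ is relatively minimal with respect to $S'$. Since $S'^2=S^2+1>4g+5$, induction shows that $S'$ is a section of a sphere bundle with symplectic fibre $F$. But then the exceptional class $F-E$ satisfies $S\cdot(F-E)=0$, a contradiction.

Hence $S\cdot E\ge2$ for every exceptional class $E$. Choose any $J$ for which $S$ is a $J$-curve, and apply Proposition~\ref{p:count}. If $S$ is a section, the fibres are symplectic and the base is diffeomorphic to $S$, which is conclusion (1). If $S$ is homologous to $3L$, every exceptional sphere meets $L$, and Theorem~\ref{t:spheres}(2) gives conclusion (2).
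\end{proof}

\section{Comments on the proof}\label{s:comments}

The structure $J$ chosen in the last paragraph need not be generic. In conclusion (1) of Theorem~\ref{t:A}, the fibres can therefore be taken $J$-holomorphic for \emph{every} tame $J$ that preserves $TS$.

Both borderline examples are visible in the count. A plane curve of degree $N$ breaks into $N$ lines, each with $\ell_i=6-N$, and the cubic is the only one to reach $q=9$. A smooth curve of bidegree $(2,g+1)$ in $\CP^1\times\CP^1$ has genus $g$ and square $4g+4$. It shows that the bound cannot be lowered \cite{Ha,Ku}, and it realises the equality $q=8$ for $d=2$ in the second case above.

\begin{thebibliography}{99}

\bibitem{CR} C.~Ciliberto and F.~Russo, \emph{Varieties with minimal secant degree and linear systems of maximal dimension on surfaces}, Adv. Math. 200 (2006), 1--50.

\bibitem{Go} R.~Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995), 527--595.

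\bibitem{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{Ha} R.~Hartshorne, \emph{Curves with high self-intersection on algebraic surfaces}, Publ. Math. IH\'ES 36 (1969), 111--125.

\bibitem{HLS} H.~Hofer, V.~Lizan and J.-C.~Sikorav, \emph{On genericity for holomorphic curves in four-dimensional almost-complex manifolds}, J. Geom. Anal. 7 (1997), 149--159.

\bibitem{IS} S.~Ivashkovich and V.~Shevchishin, \emph{Gromov compactness theorem for stable curves}, arXiv:math/9903047. See also \emph{Gromov compactness theorem for $J$-complex curves with boundary}, Int. Math. Res. Not. (2000), 1167--1206.

\bibitem{Ku} F.~K\"utle, \emph{Courbes symplectiques de haute auto-intersection dans les surfaces symplectiques}, thesis, Universit\'e de Nantes, 2021, arXiv:2111.04836.

\bibitem{LU} T.-J.~Li and M.~Usher, \emph{Symplectic forms and surfaces of negative square}, J. Symplectic Geom. 4 (2006), 71--91.

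\bibitem{LZ} T.-J.~Li and W.~Zhang, \emph{Additivity and relative Kodaira dimensions}, arXiv:0904.4294.

\bibitem{Mc90} D.~McDuff, \emph{The structure of rational and ruled symplectic $4$-manifolds}, J. Amer. Math. Soc. 3 (1990), 679--712.

\bibitem{Mc92} D.~McDuff, \emph{Immersed spheres in symplectic $4$-manifolds}, Ann. Inst. Fourier 42 (1992), 369--392.

\bibitem{Mc94} D.~McDuff, \emph{Singularities and positivity of intersections of $J$-holomorphic curves}, in Holomorphic Curves in Symplectic Geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic Curves and Symplectic Topology}, AMS Colloquium Publications 52, 2004.

\bibitem{Mo} S.~Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. 116 (1982), 133--176.

\bibitem{Si} J.-C.~Sikorav, \emph{The gluing construction for normally generic $J$-holomorphic curves}, Fields Inst. Commun. 35 (2003), arXiv:math/0102004.

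\bibitem{We} C.~Wendl, \emph{Holomorphic Curves in Low Dimensions}, Lecture Notes in Math. 2216, Springer, 2018.

\end{thebibliography}

\bigskip
\noindent\textbf{Abstract.} We give a short proof of K\"utle's theorem that a relatively minimal symplectic curve of genus $g$ and square at least $4g+5$ is a section of a sphere bundle or a plane cubic. The proof breaks the class of the curve into as many pseudoholomorphic components as possible and counts their intersections. It uses neither Seiberg--Witten theory nor McDuff's theorem on immersed spheres.

\end{document}
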